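# Colours and arrows: a short proof of the classification of variable- and value-elimination patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Cooper, Escamocher and Živný proved that, up to sub-patterns, exactly four irreducible forbidden patterns allow variable elimination in arc-consistent binary constraint satisfaction, and exactly three allow value elimination. We give a short, self-contained proof of both classifications. Two small instances label each vertex of an elimination pattern with a colour and an arrow. Each labelling determines the sign of every edge, and comparing the two leaves at most four vertices. Value elimination is then handled by adding one value to instances already used and by one further six-vertex instance.

## 1. Previous work and what is new

Cooper, Jeavons and Salamon [3] showed that the absence of a broken triangle (BTP) allows a variable to be eliminated. The basic value-elimination rule of this kind is Freuder's neighbourhood substitution [4]. Cohen, Cooper, Escamocher and Živný classified the irreducible variable-elimination patterns in [2], and added the value-elimination patterns in [1]. Later papers [5, 6, 7] give stronger rules using richer quantification. I know of no proof of the classification other than that of [1, 2].

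The proof in [1] uses fourteen counterexample instances or families to exclude twenty named patterns and several general configurations. It then determines which patterns avoid all of these, separately for flat, existential and value-elimination patterns. Parts of this enumeration are left to the reader (see the proofs of Lemma 2 and Theorems 3 and 6 there).

The theorem below is theirs. The new contribution is the proof that the lists are complete.

- One comparison of two labellings (Lemmas 2 and 3) replaces the catalogue of obstructions and the enumeration. Flat and existential patterns are treated together.
- Deleting the distinguished value from a value-elimination pattern lets us reuse the restrictions found for variable elimination. No second catalogue is needed.
- Besides a one-vertex instance, we use six fixed instances, modified only by copying or adding a value. Every case is written out.

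Several ingredients come from [1]. Our instances H, T, R and V are, up to renaming, their $I_3^{2COL}$, $I_4^{\exists}$, $I_7$ and $I_3$ (with $k=1$). Our instance W, which produces the arrows, is their $I_4$ with equivalences weakened to implications and one value added. The use of indistinguishable values in Lemma 1 is also theirs, and Section 3 condenses their soundness arguments. No result from the literature is assumed.

## 2. Definitions and statement

A *pattern* is a finite set of *vertices* (variable–value assignments), partitioned into nonempty sets called *variables*. Two vertices in different variables may be joined by an edge. An edge is either *positive* (compatible), written $u+v$, or *negative* (incompatible), written $u-v$. We chain this notation, so $a+q+p-a$ is a triangle with one negative edge.

An *instance* is a pattern in which any two vertices in different variables are joined. It is *arc consistent* if every vertex has a positive neighbour in every other variable. A *solution* consists of one vertex from each variable, with all edges between them positive. When a variable $x$ is distinguished, a *near-solution* is a solution of the instance with $x$ deleted.

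A *quantified pattern* has a distinguished variable $x$ and a set $E\subseteq x$ of *existential* vertices. It is *flat* if $E=\emptyset$. For value elimination it also has a distinguished vertex $b\in E$. A *sub-pattern* is obtained, up to renaming, by deleting edges, vertices and variables and by shrinking $E$. It keeps $x$, and $b$ if there is one, as its distinguished objects.

A quantified pattern is *irreducible* if it has no mergeable pair and no dangling vertex, that is:

- **(I1)** Any two vertices of the same variable are *separated*: some vertex is a positive neighbour of one and a negative neighbour of the other.
- **(I2)** Every vertex outside $E$ has a negative edge or at least two positive edges.

Let $I$ be an instance with a distinguished variable, also called $x$. A *pinning* is an injection of $E$ into this variable. An *occurrence* of $P$ under a pinning is a map from the vertices of $P$ to those of $I$ that

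- extends the pinning,
- sends distinct variables into distinct variables, and $x$ into $x$, and
- sends each edge to an edge of the same sign.

If (I1) holds, every occurrence is injective. An irreducible pattern has no proper reductions, so for such patterns this is the notion of occurrence used in [1].

Call an arc-consistent instance

- a *variable test* if it has a near-solution but no solution;
- a *value test for* $\beta\in x$ if it has a solution and every solution contains $\beta$.

These are exactly the cases in which deleting $x$, respectively $\beta$, changes satisfiability. In [1], $P$ is an elimination pattern if its absence under some pinning guarantees that the deletion is safe. We use the contrapositive:

- $P$ is *var-elim* if it occurs in every variable test under every pinning.
- $P$ is *val-elim* if it occurs in every value test under every pinning with $b\mapsto\beta$.

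Here are the seven patterns of [1]. Each consists of the vertices named in its row, with $a,a',b\in x$, $\;p,p'\in y$ and $q,r\in z$.

| Pattern | $E$ | Negative edges | Positive edges |
|---|---|---|---|
| BTP | $\emptyset$ | $ap,\ a'q$ | $a'p,\ pq,\ aq$ |
| ∃subBTP | $\{a\}$ | $ap,\ a'q$ | $a'p,\ pq$ |
| ∃invsubBTP | $\{a\}$ | $ap,\ p'q$ | $ap',\ aq$ |
| ∃snake | $\{a\}$ | $ap,\ p'q$ | $ap',\ pq$ |
| ∃2invsubBTP | $\{a,b\}$ | $ap,\ p'q$ | $ap',\ aq,\ bp$ |
| ∃2snake | $\{a,b\}$ | $ap,\ p'q$ | $ap',\ pq,\ bp$ |
| ∃2triangle | $\{a,b\}$ | $ap$ | $bp,\ br,\ pr$ |

**Theorem.** *Let $P$ be an irreducible quantified pattern.*

**(a)** *$P$ is var-elim if and only if it is a sub-pattern of BTP, ∃subBTP, ∃invsubBTP or ∃snake.*

**(b)** *Suppose $P$ has a distinguished vertex $b$. Then $P$ is val-elim if and only if it is the single vertex $b$, or it is a sub-pattern, with $E=\{a,b\}$, of ∃2invsubBTP, ∃2snake or ∃2triangle.*

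This contains Theorems 1–6 of [1]. Part (b) makes explicit what happens when $E=\{b\}$, which [1] records in the proof of its Theorem 6.

## 3. The listed patterns allow elimination

Take a test of either kind and a near-solution $s$. In a value test, write $b$ for $\beta$ and choose $s$ so that $s\cup\{b\}$ is a solution. Let $a$ be any vertex of $x$, different from $b$ in a value test. Then $a$ lies in no solution.

**∃invsubBTP and ∃snake.** By arc consistency, we can replace each $p\in s$ that has $a-p$ by a vertex $p'$ of the same variable with $a+p'$. The resulting set consists of positive neighbours of $a$. Since $a$ lies in no solution, this set contains a negative edge. At least one end of that edge is a replacement, so write it as $p'-q$, where $p'$ replaced $p$. Then
$$a-p,\qquad a+p',\qquad p'-q,\qquad a+q$$
is an occurrence of ∃invsubBTP.

If $p+q$, the same vertices give ∃snake. If $p-q$, then $q\notin s$, so $q$ replaced some $q_0\in s$. Then
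$$a-q_0,\qquad a+q,\qquad q-p,\qquad q_0+p$$
is an occurrence of ∃snake, with $(q_0,q,p)$ in the roles of $(p,p',q)$.

**The three value patterns.** In each occurrence above, the role of $p$ is played by a vertex of $s$. In a value test that vertex is a positive neighbour of $b$, so ∃2invsubBTP and ∃2snake occur. If $r$ is the vertex of $s$ in the variable of $q$, then $a,b,p,r$ give ∃2triangle.

**∃subBTP and BTP.** In a variable test, take $p\in s$ with $a-p$, and take $a'\in x$ with $a'+p$. Since $s\cup\{a'\}$ is not a solution, some $q\in s$ has $a'-q$. Then $q\ne p$, so $p+q$, and ∃subBTP occurs.

BTP has no pinned vertex, so we may choose $a$ to have the most positive neighbours in $s$. Since $a'$ has one that $a$ lacks, namely $p$, the vertex $a$ has one that $a'$ lacks. Taking that vertex as $q$ gives BTP.

**Sub-patterns.** Occurrences restrict to sub-patterns. In (a), every pinning of a sub-pattern extends to the listed pattern, which has at most one existential vertex. In (b), the pinnings are the same when $E=\{a,b\}$, and the single vertex $b$ always occurs. This proves both "if" statements.

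## 4. There are no other var-elim patterns

### Five tests

A *block* consists of three variables $y_1,y_2,y_3$ with values $0,1,*$, any two of which must take one of the pairs $(*,*)$, $(0,1)$, $(1,0)$. A triangle is not 2-colourable, so the only solution of a block is $(*,*,*)$. We call a vertex with value $*$ *starred*.

In the following instances, every pair that is not prohibited is compatible.

| Test | Values of $x$ | Other variables | Constraints involving $x$ |
|---|---|---|---|
| H | $0,1$ | $y,z\in\{0,1\}$ with $y\ne z$ | $x\ne y$ and $x\ne z$ |
| S | $1,2,3$ | one block | $y_i=*\ \Rightarrow\ x\ne i$ |
| T | $0,1,2,3$ | one block | $y_i=*\ \Rightarrow\ x=i$ |
| R | $1,2$ | two blocks | $y=*\ \Leftrightarrow\ x=j$, for each $y$ in block $j$ |
| W | $0,1,2,3$ | $y_1,y_2,y_3\in\{0,*\}$, no two both $0$ | $y_i=*\ \Rightarrow\ x=i$ |

Each constraint leaves every value a compatible partner, so all five instances are arc consistent. H has the near-solution $y=0$, $z=1$, and no solution. In the other four, the starred vertices form a near-solution. A solution would have to use all the starred vertices in S, T and R, and at least two of them in W. In each case no value is left for $x$. So all five are variable tests.

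**Lemma 1.** *Suppose $P$ satisfies (I1) and occurs in every variable test under every pinning. Then $|E|\le 1$, and the following hold.*

- **(H)** *$P$ has at most three variables. Its vertices can be coloured $0$ and $1$ so that vertices of the same variable have different colours, and an edge is negative exactly when its ends have the same colour.*
- **(S)** *Each vertex of $x$ has at most one negative edge.*
- **(T)** *If $a\in x$ and $a+q+p-a$, then $a\notin E$.*
- **(R)** *If $a\in x$ and $a+q+p-a$, then $q$ has no negative edge to the variable of $p$.*

*Proof.* If $|E|\ge2$, replace one value of $x$ in H by $|E|$ identical copies. The result is still a variable test. No vertex separates the copies, so $P$ does not occur when $E$ is pinned to them. Hence $|E|\le1$, and every test admits a pinning.

(H) Take an occurrence in H and colour each vertex by the value of its image.

(S) In S, each vertex of $x$ has exactly one negative edge.

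(T) If $a\in E$, pin it to $0$ in T. Then the image of $p$ is starred and that of $q$ is not, which contradicts $p+q$.

(R) In an occurrence in R, such a negative edge would put $p$ and $q$ in the same block. As $p+q$, their images are both starred or both unstarred. They therefore have the same positive neighbours in $x$, which contradicts $q+a-p$. ∎

For the rest of this section, $P$ is an irreducible var-elim pattern, coloured as in (H). Call its variables $x,y,z$, taking $y$ or $z$ to be empty if there are fewer than three.

### Arrows

**Lemma 2.** *Each vertex $u$ of $P$ can be given an arrow $u\to B$, pointing at one of the two variables that do not contain it, so that:*

- **(A1)** *An edge is negative exactly when each end points at the variable of the other.*
- **(A2)** *Vertices of the same variable have different arrows.*
- **(A3)** *No positive neighbour of an existential vertex points at $x$.*

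*Proof.* Take an occurrence in W, pinning the existential vertex, if there is one, to $0$. Call a vertex of $y\cup z$ starred if its image is. Each of $y,z$ has at most one starred vertex. By the definition of W:

- an edge between $y$ and $z$ is negative exactly when both ends are unstarred;
- every edge from $x$ to an unstarred vertex is positive;
- a vertex of $x$ has at most one starred positive neighbour, and an existential vertex has none.

Let the starred vertices point at $x$. Let an unstarred vertex of $y$ point at $z$, and an unstarred vertex of $z$ point at $y$. This gives (A3). It also gives (A1) for all edges except those between $x$ and starred vertices.

Now let $u\in x$. If $u$ has a negative neighbour, that neighbour is starred, and it is unique by (S). Let $u$ point at its variable. Otherwise, let $u$ point at one of $y,z$ in which it has no starred positive neighbour. In both cases, an edge from $u$ to a starred vertex is negative exactly when $u$ points at that vertex's variable. This completes (A1).

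By (A1), two vertices of one variable with the same arrow cannot be separated. So (I1) gives (A2). ∎

The two labellings control the negative edges:

- **(N)** *No two negative edges join the same pair of variables or share a vertex, and there are at most two negative edges.*

Indeed, a negative edge between variables $A$ and $B$ must join the only vertex of $A$ pointing at $B$ to the only vertex of $B$ pointing at $A$. As each vertex has one arrow, the first two assertions follow. Negative edges are thus disjoint and monochromatic. Each colour class has at most three vertices, so it contains at most one of them.

### Comparing colours with arrows

**Lemma 3.** *If a variable of $P$ has two vertices, then each of them has a negative edge.*

*Proof.* Suppose that $A=\{u,u'\}$ is a variable and that $u$ has no negative edge. By (I1), some vertex $w$, in a variable $B$, satisfies $u+w-u'$. Let $C$ be the third variable. Then $u'\to B$ and $w\to A$ by (A1), so $u\to C$ by (A2). We may assume that $u'$ and $w$ have colour $0$ and that $u$ has colour $1$.

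The positive neighbour $w$ of $u$ points at the variable of $u$, so $u\notin E$ by (A3). By (I2), $u$ has a second positive neighbour $v$. Like $w$, it has colour $0$, so it lies in $C$ rather than $B$. From $u+v$ and $u\to C$ we get $v\to B$ by (A1), and $v\notin E$ by (A3).

Write $w'$ for the other vertex of $B$, if there is one. The labels are now determined:

| Vertex | $u$ | $u'$ | $w$ | $w'$ | $v$ |
|---|---|---|---|---|---|
| Variable | $A$ | $A$ | $B$ | $B$ | $C$ |
| Colour | 1 | 0 | 0 | 1 | 0 |
| Arrow | $C$ | $B$ | $A$ | $C$ | $B$ |

An edge $vu'$ or $vw$ would be negative by the colours and positive by the arrows. An edge $vw'$ would be positive by the colours and negative by the arrows. So the positive edge $vu$ is the only edge at $v$, which contradicts (I2). ∎

### Proof of "only if" in (a)

**Suppose some variable has two vertices.** By Lemma 3 and (N), their negative edges lead to the other two variables, one to each, and there are no further negative edges. Each of those two variables therefore has just one vertex with a negative edge, and by Lemma 3 it has no other vertex. So $P$ consists of two disjoint negative edges and some positive edges between their ends. Up to exchanging $y$ and $z$, there are two possibilities.

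- We have $x=\{a,a'\}$ with $a-p$, $a'-q$ and $E\subseteq\{a\}$. The positive edges are among $a'p$, $pq$, $aq$. If $E=\emptyset$, then $P$ is a sub-pattern of BTP. If $E=\{a\}$, then $aq$ is absent by (A3), because $q\to x$. So $P$ is a sub-pattern of ∃subBTP.
- We have $x=\{a\}$ and $y=\{p,p'\}$ with $a-p$ and $p'-q$. The positive edges are among $ap'$, $aq$, $pq$. By (R), one of $aq$, $pq$ is absent. So $P$ is a sub-pattern of ∃snake or ∃invsubBTP.

**Suppose every variable has at most one vertex.** Write $x=\{a\}$. By (N), there is at most one negative edge.

- There is none. If $P$ had a vertex besides $a$, then (I2) would force a positive triangle, which (H) forbids. So $P$ is the single vertex $a$, a sub-pattern of ∃snake.
- The negative edge joins $y$ and $z$. Calling it $p'-q$ shows that $P$ is a sub-pattern of ∃invsubBTP.
- The negative edge is $a-p$. If there is no third vertex, $P$ is a sub-pattern of ∃snake. A third vertex $q$ must satisfy $a+q+p$ by (I2). Then $E=\emptyset$ by (T), and $P$ is a sub-pattern of BTP. ∎

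## 5. There are no other val-elim patterns

Let $P$ be an irreducible val-elim pattern. The instance with one variable and one value is a value test. If $E=\{b\}$, then $P$ occurs in it, so $P$ is the single vertex $b$. Assume from now on that $|E|\ge2$.

### Reusing the variable tests

Take any variable test, and any set $N$ of vertices outside $x$ that contains a near-solution. Add to $x$ a new vertex $\beta$ whose positive neighbours are exactly the vertices of $N$. The result is arc consistent and satisfiable, and all its solutions contain $\beta$. So it is a value test for $\beta$.

First let $N$ consist of all vertices outside $x$. This shows that **$b$ has no negative edge**. Since occurrences of $P$ are injective, it also shows that $P\setminus b$ occurs in every variable test under every pinning. Having no negative edge, $b$ separates no pair, so $P\setminus b$ satisfies (I1). Lemma 1 therefore applies to $P\setminus b$. Hence **$E=\{a,b\}$ for some $a$, and (S) and (T) hold in $P\setminus b$**.

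Next take the test H, with $N$ the near-solution $y=0$, $z=1$. This gives a colouring of $P\setminus b$ as in (H), in which **distinct neighbours of $b$ have different colours**.

### One more test

Let V have Boolean variables $x,y,z$ and constraints $x=y$, $\;x=z$ and $y\vee z$. It is arc consistent, and its only solution is $(1,1,1)$. Name its vertices as follows.

| Value | $x$ | $y$ | $z$ |
|---|---|---|---|
| 1 | $b$ | $p$ | $r$ |
| 0 | $a$ | $p'$ | $q$ |

V is a value test for $b$. Pin the vertices $a,b$ of $P$ to their namesakes, and use an occurrence to identify $P$ with a part of V.

Some vertex of $P$ separates $a$ from $b$. It must be a positive neighbour of $b$, so it is $p$ or $r$. By the symmetry between $y$ and $z$, assume it is $p$. Thus $P$ contains $a-p+b$. The negative edges $bp'$ and $bq$ of V are absent from $P$, and so is $ar$, by (S). The other edges of $P$ are therefore among
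$$p'-q,\quad a+p',\quad a+q,\quad p+q,\qquad b+r,\quad p+r,\quad p'+r.$$

**Suppose $r$ is not in $P$.** By (T), one of $a+q$, $p+q$ is absent. So $P$ is a sub-pattern of ∃2snake or ∃2invsubBTP.

**Suppose $r$ is in $P$.** Since $a-p$, we may assume that $a$ and $p$ have colour $0$. Then $p'$, if present, has colour $1$. By (I2), at least two of $b+r$, $p+r$, $p'+r$ are present. Either of the first two gives $r$ colour $1$, which excludes the third. So the edges at $r$ are exactly $b+r$ and $p+r$.

If $q$ were present, it would have colour $0$. This excludes all three of its possible edges $p'-q$, $a+q$ and $p+q$, so $q$ is absent by (I2). The only possible edge at $p'$ is now $a+p'$, so $p'$ is also absent by (I2). What remains is ∃2triangle.

This proves "only if" in (b) and completes the proof of the Theorem. ∎
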